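\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}
\title[Time-dependent media and one measurement]{A single boundary measurement detects every time-dependent acoustic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what one boundary measurement reveals about a wave equation whose principal part is unknown and depends on time. Almost every Gaussian source is shown to be universal: for all smooth Lorentzian metrics and potentials at once, the singularities of the response determine the scattering of light rays and the geometric optics expansion along them to all orders. In three space dimensions we deduce a global rigidity theorem. If an acoustic medium, perturbed in a compact region of spacetime, responds to this one source as the homogeneous medium does, then its density and bulk modulus are constant. No smallness, convexity or analyticity is assumed. The first result follows from a comparison of metric entropy with small ball probabilities. The second rests on a sum rule, which says that a medium invisible to geometric optics has vanishing integrated conformal anomaly.
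\end{abstract}
\maketitle

\section{Introduction and outline of the method}

Let $T>0$, let $X$ be a closed manifold of dimension $n\geq2$ and let $\Omega\subset X$ be a domain with smooth nonempty boundary. A bounded domain of $\R^n$ is regarded as a subset of a large torus. Put $\Sigma=(0,T)\times\p\Omega$. We consider operators
$$P=\Box_g+V,\qquad \Box_g=-\dv_g\nabla_g,$$
on $[0,T]\times X$, where $g$ is a smooth metric of signature $(-,+,\dots,+)$ and $V$ is smooth and real. We call $P$ \emph{admissible} if the level sets of $t$ are spacelike and $[0,T]\times\p\Omega$ is timelike. For the solution of
\begin{equation}\label{ibvp}
Pu=0\ \text{ in }(0,T)\times\Omega,\qquad u|_\Sigma=f,\qquad u|_{t=0}=\p_tu|_{t=0}=0,
\end{equation}
we set $\Lambda_Pf=\p_\nu u|_\Sigma$, with $\nu$ the outward unit normal. We write $\Box=\p_t^2-\Delta_x$.

Suppose that $f$ is chosen once, with no knowledge of $P$. What does the single function $\Lambda_Pf$ say about $P$? Feizmohammadi and Kian \cite{FK} proved that for $P=\Box+V$ one source placed outside $\Omega$ suffices to recover a time-dependent potential. They left open the cases of a boundary measurement and of a Lorentzian manifold. We treat both cases, and we allow the metric itself to be unknown.

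\subsection{Main results}
View $\Sigma$ as an open subset of the closed manifold $Y=(\R/2T\mathbb Z)\times\p\Omega$, and give $Y$ a Riemannian metric. Fix an integer $\sigma>4+\frac n2$. Let $e_1,e_2,\dots$ be a basis of real Laplace eigenfunctions on $Y$, ordered by eigenvalue and orthonormal in $H^\sigma(Y)$. Let $\chi(t)$ be smooth, positive on $(0,T)$ and zero elsewhere. Our source is
\begin{equation}\label{source}
f=\chi w,\qquad w=\sum_{j\geq1}z_je_j,
\end{equation}
where the $z_j$ are independent standard real Gaussians. Almost surely $w\in H^s(Y)$ for all $s<\sigma-\frac n2$.

\begin{theorem}\label{t1}
Almost every source \eqref{source} has the following property. Let $P_1,P_2$ be any admissible operators that coincide near $[0,T]\times(X\setminus\Omega)$, and suppose that
\begin{equation}\label{same}
\Lambda_{P_1}f-\Lambda_{P_2}f\in C^\infty(\Sigma).
\end{equation}
Let $0<t_0<t_1<T$ and let $\gamma$ be a null geodesic of $g_2$ that is outside $\overline\Omega$ at the times $t_0$ and $t_1$. Then:
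\begin{itemize}
\item[(i)] The $g_1$-geodesic with the position and velocity of $\gamma$ at time $t_0$ has the position and velocity of $\gamma$ at time $t_1$.
\item[(ii)] The half-wave propagators of $P_1$ and $P_2$ from $t_0$ to $t_1$ (see Section \ref{half}) differ by an operator that is smoothing microlocally near the initial covector of $\gamma$.
\item[(iii)] If $g_1=g_2$, then $\int(V_1-V_2)(\gamma(s))\,ds=0$, where $s$ is an affine parameter and the integral is taken between the times $t_0$ and $t_1$.
\end{itemize}
\end{theorem}

We call such a source \emph{universal}. The exceptional null set does not depend on $P_1,P_2$ or on the ambient manifold $X$. Thus one fixed $f$ serves for all media. Condition \eqref{same} allows an arbitrary smooth error in the measurement.

Our principal application concerns the acoustic equation
\begin{equation}\label{ac}
\p_t\big(\kappa^{-1}\p_tu\big)-\dv_x\big(\rho^{-1}\nabla_xu\big)=0,
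\end{equation}
in which the bulk modulus $\kappa$ and the density $\rho$ depend on both $t$ and $x$.

\begin{theorem}\label{t2}
Let $\Omega\subset\R^3$ have diameter $D$, let $T>2D$ and let $f$ be universal. Let $\kappa,\rho$ be smooth positive functions equal to $1$ outside a compact subset of $(D,T-D)\times\Omega$. Let $u$ solve \eqref{ac} in $(0,T)\times\Omega$ with Dirichlet data $f$ and zero initial data. Then
$$\p_\nu u|_\Sigma-\Lambda_\Box f\in C^\infty(\Sigma)\quad\Longrightarrow\quad\kappa\equiv\rho\equiv1 .$$
\end{theorem}

This follows from an identity valid for all metrics. Let $R_g$ be the scalar curvature and $W$ the Weyl tensor. Put $|W|^2=W_{abcd}W^{abcd}$ and
\begin{equation}\label{I}
\mathcal I(P)=\int\Big(\frac12\Big(V-\frac{R_g}6\Big)^2+\frac{|W|^2}{120}\Big)\,d\mathrm{vol}_g .
\end{equation}
Up to a constant factor, this is the integrated conformal anomaly of $P$.

\begin{theorem}\label{t3}
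Let $\Omega,T,f$ be as in Theorem \ref{t2}, and let $P$ be admissible and equal to $\Box$ outside a compact subset of $(D,T-D)\times\Omega$. If $\Lambda_Pf-\Lambda_\Box f\in C^\infty(\Sigma)$, then $\mathcal I(P)=0$.
\end{theorem}

In Lorentzian signature $|W|^2$ can have either sign. For the metric associated with \eqref{ac}, however, it is a sum of squares.

For potentials, Theorem \ref{t1} gives the following answer to the questions of \cite{FK}.

\begin{corollary}\label{c1}
In Theorem \ref{t1}, let $g_1=g_2$. Then $V_1=V_2$ whenever $V_1-V_2$ lies in a class on which the light ray transform along the geodesics $\gamma$ is injective. In particular, this holds for the Minkowski metric if $\Omega\subset\R^n$ has diameter $D$ and $V_1-V_2\in C_c^\infty((D,T-D)\times\Omega)$.
\end{corollary}

Injectivity is also known, under geometric hypotheses, for analytic metrics \cite{St17} and for stationary metrics \cite{FIO}.

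\subsection{Previous literature}
We begin with results that use infinitely many sources. Time-dependent potentials were recovered by Stefanov \cite{St89} on a flat background, and by Alexakis, Feizmohammadi and Oksanen \cite{AFO} under curvature bounds. Stefanov and Yang \cite{SY} extracted the lens relation and light ray transforms from the Dirichlet-to-Neumann map of a Lorentzian manifold. Oksanen, Rakesh and Salo proved that the Minkowski metric is rigid among compactly supported, globally hyperbolic perturbations \cite{ORS1}, and then extended this to reference metrics close to it \cite{ORS2}. They use finitely many one-parameter families of plane waves. Filippas and Oksanen \cite{FO} recover a potential from a one-parameter family of spherical waves. Speeds of the form $a(x)b(t)$ are treated in \cite{CJLT}, and counterexamples are given in \cite{OS}.

Most results with one measurement concern coefficients that do not depend on time. The method of Bukhgeim and Klibanov \cite{BK} needs a nonvanishing initial state. Helin, Lassas and Oksanen \cite{HLO} recover the scattering relation of a Riemannian metric from one pseudorandom source, and \cite{HLOS} uses white noise observed for an infinite time. For time-dependent coefficients the closest work is \cite{FK}.

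Several of our ideas have antecedents elsewhere. Combining an entropy bound with a small ball estimate is the standard proof of embedding theorems by random linear maps \cite{HK}. Entropy entered inverse problems through Mandache's work on instability \cite{Ma}. Theorem \ref{t3} is a relative of the trace identities of Zakharov and Faddeev \cite{ZF}, and of the use of heat invariants to produce resonances \cite{SBT}. Lorentzian residues are related to curvature in \cite{DW}. Lemma \ref{period} below is analogous to the vanishing of the residue of projections \cite{Wo,BdM}.

\subsection{A comparison with the previous literature}
In \cite{FK} the principal part is known and flat, and the source is designed from its light rays. In Theorem \ref{t1} the rays are unknown, and they may have caustics or graze the boundary. In return we need smooth coefficients, where \cite{FK} needs four derivatives, and we give no reconstruction algorithm. We also do not discuss the largest region in which a potential is determined.

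To our knowledge, Theorem \ref{t2} is the first rigidity theorem for a time-dependent wave speed of arbitrary size from one measurement. The arguments of \cite{ORS1,ORS2} need infinitely many waves and use the exact values of each of them. We use only the singularities of one wave.

Two limitations should be stated. Theorem \ref{t2} compares an unknown medium with the homogeneous one, and we do not prove uniqueness between two inhomogeneous time-dependent media. Also, unlike \cite{ORS1}, it does not cover general anisotropic metrics, for which we obtain only the identity of Theorem \ref{t3}.

\subsection{Outline of the paper}
If $\Lambda_{P_1}-\Lambda_{P_2}$ has $j$ singular values larger than $j^{-N}$, a Gaussian source fails to see them with probability at most $2^{-j}$. At that precision there are only $e^{C\sqrt j}$ essentially different smooth media. A union bound then shows that \eqref{same} forces the singular values to decay rapidly, and Theorem \ref{t1} follows by microlocal arguments. For Theorem \ref{t3} we compute the time integral of the residue of the half-wave generator in two ways. It equals $\pi\mathcal I(P)$ for every $P$, and it vanishes when plane waves cross the medium unchanged to all orders.

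Section \ref{prelim} contains notation and two preliminary lemmas. Section \ref{go} is devoted to geometric optics and Section \ref{univ} to the source. The sum rule is derived in Section \ref{sum}, and the main results are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
All symbols are classical, $q\sim\sum q_m$ with $q_m$ homogeneous of degree $m$, and $\#$ denotes their composition. We write $D_t=-i\p_t$. On $\R^d$, the term of degree $-d$ in $q\#q'-q'\#q$ is a sum of first derivatives of homogeneous functions, each of which is bilinear in the derivatives of $q$ and $q'$. Consequently its integral over $\R^d\times S^{d-1}$ vanishes if $q$ has compact support in the base variable. This is the trace property of the noncommutative residue \cite{Wo}.

The singular values of a compact operator $K$ are denoted by $s_j(K)$. Recall that $|s_j(K)-s_j(K')|\leq\|K-K'\|$, and that $s_{2j}(K)\leq s_j(K-K')$ if $K'$ has rank at most $j$. We call $K$ \emph{negligible} if $s_j(K)=O(j^{-N})$ for every $N$. Negligibility is preserved by sums and by composition with bounded operators. Smoothing operators on a closed manifold are negligible.

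\begin{lemma}\label{fio}
Let $F$ be a classical Fourier integral operator of order zero on $X$, associated with a canonical graph, and let $m>0$. If $F:H^m\to L^2$ is negligible, then $F$ is smoothing.
\end{lemma}

\begin{proof}
Otherwise, let $l\leq0$ be the highest degree in which the symbol of $F$ is not identically zero. Then $\langle D\rangle^{-m}F^*F\langle D\rangle^{-m}$ is a nonnegative classical pseudodifferential operator of order $2(l-m)<0$ whose principal symbol is not identically zero. Its eigenvalues are the numbers $s_j(F)^2$. By the Weyl law for such operators \cite{BS}, they are asymptotic to $Cj^{2(l-m)/n}$ with $C>0$. This is a contradiction.
\end{proof}

\subsection{Dependence on the coefficients}
Fix a boundary defining function $r$ for $\Omega$. Let $\mathcal A(k,R)$ be the set of admissible operators on $[0,T]\times\overline\Omega$ such that $g$, $g^{-1}$ and $V$ have $C^k$ norms at most $R$, with $g^{-1}(dt,dt)\leq-1/R$ everywhere and $g^{-1}(dr,dr)\geq1/R$ on $\Sigma$. For each $k$, every admissible operator belongs to some $\mathcal A(k,R)$.

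\begin{lemma}\label{lip}
There is an integer $k_0$ such that, for $P,P'\in\mathcal A(k_0,R)$ and $b\in H^4(Y)$,
$$\|(\Lambda_P-\Lambda_{P'})\chi b\|_{L^2(\Sigma)}\leq C_R\,\|(g-g',V-V')\|_{C^{k_0}}\|b\|_{H^4(Y)} .$$
\end{lemma}

\begin{proof}
By \cite[Theorem 24.1.1]{Ho}, the mixed problem with an interior source in $H^s$ and Dirichlet data in $H^{s+1}$, both vanishing for $t<0$, has a unique solution in $H^{s+1}$ vanishing for $t<0$. For $0\leq s\leq3$ the energy estimates involve finitely many derivatives of the coefficients, so they are uniform on $\mathcal A(k_0,R)$ for a suitable $k_0$. The solutions $u,u'$ with data $\chi b$ are therefore bounded in $H^4$. Their difference has zero Dirichlet data and satisfies $P(u-u')=(P'-P)u'\in H^2$. It remains to apply the estimate with $s=2$ and to take normal traces.
\end{proof}

\section{Geometric optics}\label{go}

\subsection{The half-wave propagator}\label{half}
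Write
\begin{equation}\label{adm}
g=-c^2dt^2+h(dx+\beta\,dt,dx+\beta\,dt),
\end{equation}
where $c>0$ and $h$ is a Riemannian metric depending on $t$. The principal symbol of $P$ is $p_2=-c^{-2}(\tau-\beta\cdot\eta)^2+|\eta|_h^2$. Its roots in $\tau$ are
$$\lambda=\beta\cdot\eta-c|\eta|_h,\qquad\lambda'=\beta\cdot\eta+c|\eta|_h .$$
We have $P=-c^{-2}(D_t^2+B_1D_t+B_2)$, where $B_k$ is a differential operator in $x$ of order $k$. Modulo smoothing operators in $x$,
\begin{equation}\label{fact}
P=-c^{-2}(D_t+B_1+A)(D_t-A)
\end{equation}
provided that
\begin{equation}\label{ric}
A^2+B_1A+(D_tA)+B_2=0 .
\end{equation}
Equation \eqref{ric} has a unique formal solution $\alpha\sim\alpha_1+\alpha_0+\cdots$ with $\alpha_1=\lambda$. Indeed, each new term is obtained from the previous ones after a division by $\lambda-\lambda'$. In particular, $\alpha$ depends locally on the coefficients of $P$. Where $P=\Box$ we have $\alpha=-|\eta|$.

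Let $A(t)$ have the symbol $\alpha$. The \emph{half-wave propagator} $U(t)$ is defined by $(D_t-A)U=0$ and $U(t_0)=I$. It is a classical elliptic Fourier integral operator of order zero \cite[Chapter VIII]{Tay}. Its canonical transformation $\Phi_t$ is the flow of $\dot x=-\p_\eta\lambda$, $\dot\eta=\p_x\lambda$. This flow preserves the form $\eta\cdot dx$, and its trajectories project to the null geodesics. By \eqref{fact}, the solution of $Pu=0$ with Cauchy data $(v,iA(t_0)v)$ at $t_0$ equals $U(t)v$ up to a smoothing operator.

\subsection{Global plane waves}\label{plane}
In this subsection $P$ is defined on $[0,T]\times\R^3$, has the form \eqref{adm}, and equals $\Box$ outside a compact set $\mathcal K\subset(t_0,t_1)\times\R^3$. We suppose that light rays are not deflected:
\begin{equation}\label{lens}
\Phi_{t_1}(y,\xi)=\big(y+(t_1-t_0)\xi/|\xi|,\ \xi\big)\qquad\text{for all }(y,\xi).
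\end{equation}
The next lemma shows that this excludes caustics. A closely related argument is used in \cite{ORS1,ORS2}.

\begin{lemma}\label{wkb}
Under \eqref{lens}, there are a real phase $\varphi(t,x,\xi)$, homogeneous of degree one in $\xi$, and a formal amplitude $a\sim a_0+a_{-1}+\cdots$, both smooth on $[t_0,t_1]\times\R^3\times(\R^3\setminus0)$, such that:
\begin{itemize}
\item[(a)] $\xi\mapsto\nabla_x\varphi$ is a diffeomorphism of $\R^3\setminus0$, $\det\varphi_{x\xi}>0$ and $a_0>0$;
\item[(b)] $(D_t-A)(e^{i\varphi}a)=0$ as a formal series;
\item[(c)] $\varphi=x\cdot\xi-t|\xi|$ for $t$ near $t_0$ or $t_1$, and for large $|x|$;
\item[(d)] $a=1$ for $t$ near $t_0$, for large $|x|$, and along the rays that miss $\mathcal K$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta\in S^2$ and $s\in\R$. Put $H=\{t_0\}\times\{y\cdot\theta\leq s\}$ and $G=J^+(H)\cap\{t=t_1\}$. Causal curves have bounded coordinate speed, so $G$ is closed and contains no point with $x\cdot\theta$ very large. A boundary point of $G$ is not in $I^+(H)$. It therefore lies on a null geodesic leaving $\p H$ orthogonally in the direction $\theta$ \cite[Chapter 10]{ON}. By \eqref{lens}, it belongs to the plane $x\cdot\theta=s+t_1-t_0$.

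It follows that the open half-space beyond this plane is disjoint from $G$. Since $I^+(H)$ is open, none of these normal geodesics is in $I^+(H)$ at time $t_1$. A null normal geodesic enters the chronological future of $\p H$ after a focal point \cite[Proposition 10.48]{ON}. Hence there are no focal points before $t_1$.

Let $F_t(y,\xi)$ be the base point of $\Phi_t(y,\xi)$. Suppose that $d_yF_t(v)=0$ at $(y,\theta)$, with $v\neq0$ and $t<t_1$. The invariance of $\eta\cdot dx$ gives $\theta\cdot v=0$. So $v$ is tangent to $\p H$ for $s=y\cdot\theta$, and it produces a focal point at time $t$, which is impossible. Thus $y\mapsto F_t(y,\xi)$ is a local diffeomorphism. It is a translation outside a compact set, and so it is a diffeomorphism of $\R^3$.

Define
$$\varphi(t,F_t(y,\xi),\xi)=y\cdot\xi-t_0|\xi| .$$
Then $\Phi_t(y,\xi)=(x,\nabla_x\varphi)$ at $x=F_t(y,\xi)$, and $\p_t\varphi=\lambda(t,x,\nabla_x\varphi)$. Both $\Phi_t$ and $(y,\xi)\mapsto(F_t,\xi)$ are diffeomorphisms. This gives the statements about $\varphi$ in (a), while (c) follows from \eqref{lens}.

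Solve the transport equations for $P(e^{i\varphi}a)=0$ with $a=1$ at $t_0$. The first of them is real, so $a_0>0$, and (d) is clear. Finally, the left factor in \eqref{fact} multiplies the leading term of a formal series with phase $\varphi$ by a nonzero function, because $\lambda\neq\lambda'$. It is thus injective on such series, and (b) follows.
\end{proof}

We say that $P$ is \emph{transparent} if \eqref{lens} holds and $a=1$ at $t=t_1$. In this case $a=1$ for all $t$ near $t_1$.

\section{Construction of the universal source function}\label{univ}

\begin{theorem}\label{t4}
Almost every source \eqref{source} has the following property. For all admissible $P_1,P_2$ on $[0,T]\times\overline\Omega$ that satisfy \eqref{same}, and all $\psi\in C_c^\infty(0,T)$, the operator
$$\psi(\Lambda_{P_1}-\Lambda_{P_2})\chi:H^\sigma(Y)\to L^2(Y)$$
is negligible.
\end{theorem}

\begin{proof}
It suffices to consider a countable family of functions $\psi$ such that each compact subset of $(0,T)$ lies in the set $\{\psi=1\}$ for one of them. Fix such a $\psi$ and integers $N,R\geq1$, and put $k=k_0+2(n+1)(N+1)$. For $\mathbf p=(P_1,P_2)\in\mathcal A(k,R)^2$, write $K_{\mathbf p}$ for the operator in the statement. We prove that, almost surely, for every such $\mathbf p$,
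\begin{equation}\label{claim}
K_{\mathbf p}w\in C^\infty(Y)\quad\Longrightarrow\quad s_{2j}(K_{\mathbf p})<j^{-N}\ \text{ for all large }j .
\end{equation}
The theorem then follows by intersecting countably many events.

By \cite{KT}, a bounded subset of $C^k$ in $n+1$ variables has an $\epsilon$-net in $C^{k_0}$ with at most $\exp(C\epsilon^{-(n+1)/(k-k_0)})$ elements. Hence $\mathcal A(k,R)^2$ contains a $j^{-N-1}$-net $\mathcal N_j$ with at most $e^{C\sqrt j}$ elements. Let $\Pi_j$ be the orthogonal projection of $L^2(Y)$ onto the span of $e_1,\dots,e_j$, and put $B_{\mathbf p,j}=(I-\Pi_j)K_{\mathbf p}$.

The operator $B=B_{\mathbf p,j}$ is real. It is Hilbert--Schmidt on $H^\sigma$, because it is bounded on $H^4$ and $\sigma-4>\frac n2$. By rotation invariance of the Gaussian law, $\|Bw\|^2$ is distributed as $\sum_is_i(B)^2z_i^2$. If $s_j(B)\geq\frac12j^{-N}$, we obtain
$$\mathbb P\big(\|Bw\|\leq\tfrac14j^{-N}\big)\leq\mathbb P\big(|z_1|\leq\tfrac12\big)^j\leq2^{-j}.$$
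The series $\sum e^{C\sqrt j}2^{-j}$ converges. By the Borel--Cantelli lemma, almost surely, for all large $j$ and all $\mathbf p'\in\mathcal N_j$,
\begin{equation}\label{net}
s_j(B_{\mathbf p',j})\geq\tfrac12j^{-N}\quad\Longrightarrow\quad\|B_{\mathbf p',j}w\|>\tfrac14j^{-N}.
\end{equation}

Fix $w\in H^4(Y)$ with this property. Suppose that $s_{2j}(K_{\mathbf p})\geq j^{-N}$ for infinitely many $j$. For such $j$, let $\mathbf p'\in\mathcal N_j$ be nearest to $\mathbf p$. Lemma \ref{lip} gives
$$s_j(B_{\mathbf p',j})\geq s_j(B_{\mathbf p,j})-Cj^{-N-1}\geq j^{-N}-Cj^{-N-1}.$$
So \eqref{net} applies when $j$ is large. Using Lemma \ref{lip} again, we find
$$\|(I-\Pi_j)K_{\mathbf p}w\|\geq\tfrac14j^{-N}-Cj^{-N-1}\|w\|_{H^4}\geq\tfrac18j^{-N}$$
for infinitely many $j$. This cannot happen if $K_{\mathbf p}w$ is smooth, and \eqref{claim} is proved.
\end{proof}

We now pass from the boundary to waves on $X$. The argument is an exact factorization, so reflected and glancing rays play no role in it. From here on $m=\sigma+1$.

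\begin{lemma}\label{transfer}
Let $P_1,P_2$ coincide near $[0,T]\times(X\setminus\Omega)$ and satisfy the conclusion of Theorem \ref{t4}. Let $0<t_0<t_1<T$ and $\psi_1,\psi_2\in C_c^\infty(X\setminus\overline\Omega)$. Then $\psi_1(U_1(t_1)-U_2(t_1))\psi_2:H^m\to L^2$ is negligible.
\end{lemma}

\begin{proof}
Let $\psi_0\in C_c^\infty(X\setminus\overline\Omega)$ equal $1$ near the support of $\psi_2$. For $t\geq t_0$, let $u_j$ solve $P_ju_j=0$ on $X$ with Cauchy data $(\psi_0v_0,\psi_0v_1)$ at $t_0$, where $(v_0,v_1)\in H^m\times H^{m-1}$. The trace $b=u_1|_\Sigma$ vanishes near $t_0$, and we extend it by zero to earlier times. In $\Omega$, the function $u_1$ solves \eqref{ibvp} for $P_1$ with data $b$.

Let $\tilde u$ equal $u_1$ outside $\Omega$, and let it solve \eqref{ibvp} for $P_2$ with data $b$ inside $\Omega$. It is continuous across $\Sigma$ and its normal derivative jumps by $(\Lambda_{P_1}-\Lambda_{P_2})b$. Hence
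$$P_2(\tilde u-u_2)=-\big((\Lambda_{P_1}-\Lambda_{P_2})b\big)\,\delta_\Sigma ,$$
and $\tilde u-u_2$ has zero Cauchy data at $t_0$. Choose $\psi\in C_c^\infty(0,T)$ equal to $1$ on $[t_0,t_1]$. By causality, for $t\leq t_1$,
$$(\Lambda_{P_1}-\Lambda_{P_2})b=\psi(\Lambda_{P_1}-\Lambda_{P_2})\chi\,(\psi b/\chi).$$
The map $(v_0,v_1)\mapsto\psi b/\chi$ is bounded into $H^\sigma(Y)$. A density in $L^2(\Sigma)$ is a source in $L^2_tH^{-1}_x$, and it produces a solution that is bounded in $L^2(X)$ at time $t_1$. Therefore the map
$$(v_0,v_1)\mapsto\psi_1(\tilde u-u_2)(t_1)=\psi_1(u_1-u_2)(t_1)$$
is negligible.

Now take $(v_0,v_1)=(\psi_2v,iA_1(t_0)\psi_2v)$. The symbols of $A_1$ and $A_2$ agree outside $\Omega$, so $u_j(t_1)=U_j(t_1)\psi_2v$ up to smoothing operators, for both $j=1$ and $j=2$.
\end{proof}

\section{A sum rule}\label{sum}

Let $P$ be an operator on $[0,T]\times\R^3$ of the form \eqref{adm} that equals $\Box$ outside a compact set $\mathcal K\subset(t_0,t_1)\times\R^3$. Define
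$$\mathcal J(P)=\int_{\R^{1+3}}\int_{S^2}\alpha_{-3}(t,x,\eta)\,dS(\eta)\,dt\,dx .$$
The integrand vanishes outside $\mathcal K$. We evaluate this number in two ways.

\subsection{The residue as a curvature integral}

\begin{lemma}\label{anomaly}
$\mathcal J(P)=\pi\,\mathcal I(P)$.
\end{lemma}

\begin{proof}
We reduce the identity to the Riemannian case. For $\mu\in\C\setminus0$, put
$$g_\mu=\mu^{-2}c^2dt^2+h(dx+\beta\,dt,dx+\beta\,dt),\qquad P_\mu=\Box_{g_\mu}+V,$$
where the divergence is taken with respect to $c\sqrt{\det h}\,dt\,dx$. The roots of the principal symbol are $\beta\cdot\eta\pm ic|\eta|_h/\mu$, and they are distinct. Solve \eqref{ric} for $P_\mu$, starting from the root $\lambda_\mu$ with the plus sign, and call the resulting integral $\mathcal J(\mu)$. Let $\mathcal I(\mu)$ be \eqref{I} for $g_\mu$, with $c\sqrt{\det h}\,dt\,dx$ as the volume element. Both are holomorphic in $\mu\neq0$. At $\mu=-i$ they equal $\mathcal J(P)$ and $\mathcal I(P)$. It thus suffices to show that
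\begin{equation}\label{wick}
\mathcal J(\mu)=-i\pi\mu^{-1}\mathcal I(\mu)\qquad\text{for }\mu>0 .
\end{equation}

Fix $\mu>0$. Then $g_\mu$ is Riemannian, and it is constant outside $\mathcal K$, so we may place it on a large torus $\mathbb T^4$. Join $(c,\beta,h,V)$ linearly to their flat values, for which both sides of \eqref{wick} vanish. We drop the subscript $\mu$ and denote the derivative along this path by a dot.

Let $\mathsf a$ be the constant term in the expansion of $\Tr e^{-\epsilon P}$ as $\epsilon\to0$. By \cite[Theorem 4.1.6]{Gi},
$$\mathsf a=\frac1{16\pi^2}\int\Big(\frac12\Big(V-\frac{R_g}6\Big)^2+\frac{|\mathrm{Riem}|^2-|\mathrm{Ric}|^2}{180}\Big)d\mathrm{vol}_g .$$
We have $|\mathrm{Riem}|^2-|\mathrm{Ric}|^2=\frac32|W|^2-\frac12(|\mathrm{Riem}|^2-4|\mathrm{Ric}|^2+R_g^2)$. The last bracket integrates to zero on $\mathbb T^4$ by the Chern--Gauss--Bonnet theorem. Hence $\mathsf a=\mathcal I(\mu)/(16\pi^2\mu)$.

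The derivative of $\Tr e^{-\epsilon P}$ along the path is $-\epsilon\Tr(\dot Pe^{-\epsilon P})$. Taking Mellin transforms gives the standard formula $\dot{\mathsf a}=-\frac12\res(\dot PP^{-1})$, where $\res$ is the noncommutative residue \cite{Wo}. In terms of the full symbol $p$ and its formal inverse $p^{-1}$, it reads
$$\dot{\mathsf a}=-\frac1{2(2\pi)^4}\int\!\!\int_{S^3}(\dot p\#p^{-1})_{-4}\,dS\,dt\,dx .$$
By homogeneity, $S^3$ can be replaced by the cylinder $\R_\tau\times S^2_\eta$. The integrand is rational in $\tau$ and is $O(|\tau|^{-4})$. Its only pole in the upper half-plane is $\lambda$. Therefore
\begin{equation}\label{var}
\dot{\mathsf a}=-\frac{i}{16\pi^3}\,\mathcal T(\dot p\#p^{-1}),\qquad
\mathcal T(q):=\int\!\!\int_{S^2}\Res_{\tau=\lambda}q_{-4}\;dS(\eta)\,dt\,dx .
\end{equation}

Consider the algebra of formal symbols whose terms are smooth for $\eta\neq0$ and rational in $\tau$, with poles only at the two roots. On this algebra $\mathcal T(q\#q')=\mathcal T(q'\#q)$ whenever $q$ has compact support in $(t,x)$. Indeed, the term of degree $-4$ in a commutator is a sum of derivatives. A $\tau$-derivative has no residue. The other derivatives commute with taking the residue, and they integrate to zero because the residue of a term of degree $-3$ has degree $-2$ in $\eta$.

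By \eqref{fact}, $p=\ell\#(\tau-\alpha)$, where neither $\ell$ nor $\ell^{-1}$ has a pole at $\lambda$. Hence
$$\mathcal T(\dot p\#p^{-1})=\mathcal T(\dot\ell\#\ell^{-1})-\mathcal T\big(\dot\alpha\#(\tau-\alpha)^{-1}\big),$$
and the first term vanishes. The formal inverse $(\tau-\alpha)^{-1}$ has leading term $1/(\tau-\lambda)$. The recursion defining its lower terms shows that they have no pole other than $\lambda$ and are $O(\tau^{-2})$ as $\tau\to\infty$. They therefore have no residue. Since $\dot\alpha$ does not depend on $\tau$, the residue of $\dot\alpha\#(\tau-\alpha)^{-1}$ is $\dot\alpha\#1=\dot\alpha$. We conclude that $\mathcal T(\dot p\#p^{-1})=-\dot{\mathcal J}$. Together with \eqref{var} this gives $\dot{\mathcal J}=-i\pi\mu^{-1}\dot{\mathcal I}$, and \eqref{wick} follows.
\end{proof}

As a check of the constant, take $g$ flat and $V$ locally constant. There $\alpha=-(|\eta|^2+V)^{1/2}$, so $\int_{S^2}\alpha_{-3}\,dS=\pi V^2/2$.

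\subsection{Vanishing of the residue}

\begin{lemma}\label{period}
If $P$ is transparent, then $\mathcal J(P)=0$.
\end{lemma}

We shall see that $\mathcal J(P)$ is the integral of a closed one-form along the path $t\mapsto(\varphi(t),a(t))$, which has the same endpoints as the free path. The two paths need not be homotopic, so closedness alone is not enough. We use in addition that the form is local.

Let $Z$ be an oriented manifold of dimension $d$. Let $\mathcal O$ be an open subset of the infinite jet space of a vector bundle over $Z$, defined by conditions on a finite jet. Forms of finite order on $\mathcal O$ split into spaces $\Omega^{r,s}$ of horizontal degree $r$ and contact degree $s$, and $d=d_H+d_V$. An element of $\Omega^{r,s}$ is an $r$-form on $Z$ that depends on the jet of a section, and depends linearly and antisymmetrically on the jets of $s$ variations. We use the exactness of the rows $s\geq1$ of this bicomplex \cite{Ta}, \cite[Chapters 3 and 5]{An}:
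\begin{itemize}
\item[(E1)] If $r<d$, every $d_H$-closed form in $\Omega^{r,s}$ is $d_H$-exact. For $r=0$ this means that it is zero.
\item[(E2)] A form in $\Omega^{d,s}$ is $d_H$-exact if its integral vanishes for all local sections and all variations with small compact support.
\end{itemize}
Neither statement requires a hypothesis on $\mathcal O$. The second is integration by parts. For the first, filter by the total number of derivatives on the variations. The leading part of $d_H$ is then a Koszul differential, linear over functions, and a primitive is built order by order using linear algebra.

\begin{proof}[Proof of Lemma \ref{period}]
Take $Z=\R^3_x\times S^2_\xi$, so that $d=5$. A section is a collection of functions on $Z$, namely $\varphi,a_0$ with real values and $a_{-1},\dots,a_{-4}$ with complex values. We extend them homogeneously in $\xi$ and write $u=e^{i\varphi}\sum a_{-j}$. Let $\mathcal O$ be defined by $a_0>0$ and $\det\varphi_{x\xi}>0$.

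\emph{Step 1: a local one-form.} Given a section and a variation $\dot u$, consider the equation
\begin{equation}\label{gen}
\mathrm{Op}(q)\,u=-i\dot u=e^{i\varphi}(\dot\varphi\,a-i\dot a)
\end{equation}
for a formal symbol $q(x,\eta)$ of order one. The left side is defined by the usual expansion, whose leading term is $e^{i\varphi}q_1(x,\nabla_x\varphi)a_0$. Thus \eqref{gen} determines $q_1,q_0,\dots$ successively at the points $(x,\nabla_x\varphi)$. At each stage, $\eta$-derivatives are converted into $\xi$-derivatives by inverting $\varphi_{x\xi}$. The terms down to $q_{-3}$ involve only $a_0,\dots,a_{-4}$. Hence
$$E_1(\dot u)=q_{-3}(x,\nabla_x\varphi)\,\det\varphi_{x\xi}\;dx\,dS(\xi)$$
defines an element $E_1\in\Omega^{5,1}$. Since $q_{-3}$ is homogeneous of degree $-3$, $E_1(\dot u)$ is the pullback of $q_{-3}\,dx\,dS(\eta)$ under the map induced by $\eta=\nabla_x\varphi$ on spheres.

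\emph{Step 2: $d_VE_1$ is $d_H$-exact.} Consider a family of local sections with two parameters, which varies only on a set so small that the above map is injective near it. Let $Q_1,Q_2$ be the operators associated by \eqref{gen} with the two parameter derivatives. From $-i\p_ju=Q_ju$ and the equality of mixed derivatives we get
$$i(\p_2Q_1-\p_1Q_2)=[Q_1,Q_2],$$
because a formal symbol that annihilates $u$ is zero. The residue of a commutator vanishes, so $\p_2\int E_1(\p_1u)=\p_1\int E_1(\p_2u)$. This says that $d_VE_1$ satisfies the hypothesis of (E2).

\emph{Step 3: a closed form on the jet space.} By Step 2, there is $E_2\in\Omega^{4,2}$ with $d_VE_1+d_HE_2=0$. Then $d_Hd_VE_2=-d_Vd_HE_2=d_V^2E_1=0$, so (E1) applies to $d_VE_2$. Continuing in this way, we obtain $E_s\in\Omega^{6-s,s}$ for $s\leq6$ such that
$$d_VE_s+d_HE_{s+1}=0\quad(1\leq s\leq5),\qquad d_VE_6=0 .$$
Therefore $E=E_1+\dots+E_6$ is a closed $6$-form. It lives on the part $\mathcal O^k$ of a finite jet space that is defined by our two inequalities.

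The map $\mathcal O^k\to Z\times GL^+(3,\R)$ that records the base point and the matrix $\varphi_{x\xi}$ is a bundle with convex fibres. So $\mathcal O^k$ has the homotopy type of $S^2\times SO(3)$. This manifold has dimension five, and hence $E$ is exact.

\emph{Step 4: Stokes' theorem.} Let $\Psi:[t_0,t_1]\times Z\to\mathcal O^k$ be the jet, in the variables of $Z$, of the functions of Lemma \ref{wkb}. Contact forms pull back under $\Psi$ to multiples of $dt$. Thus $\Psi^*E_s=0$ for $s\geq2$, and $\Psi^*E=\pm\,dt\wedge E_1(\p_tu)$. By Lemma \ref{wkb}(b), the solution of \eqref{gen} for $\dot u=\p_tu$ is $q=\alpha$. With Lemma \ref{wkb}(a) we obtain
$$\int\Psi^*E=\pm\mathcal J(P).$$
Let $\Psi_0$ be the corresponding map for $\Box$. Then $\int\Psi_0^*E=\pm\mathcal J(\Box)=0$. Since $P$ is transparent, $\Psi=\Psi_0$ outside a compact subset of $(t_0,t_1)\times Z$. As $E$ is exact, the two integrals are equal.
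\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f$ be as in Theorem \ref{t4}. Write $U_j=U_j(t_1)$, and let $\Phi^j$ be its canonical transformation. Let $\mathcal U$ be the open conic set of covectors $\zeta$ such that both $\zeta$ and $\Phi^2\zeta$ lie over $X\setminus\overline\Omega$. Fix $\zeta\in\mathcal U$. Take pseudodifferential operators $Q,Q'$ of order zero, elliptic at $\zeta$ and at $\Phi^2\zeta$ respectively, and microsupported in small cones about these points. By Lemma \ref{transfer}, $Q'(U_1-U_2)Q$ is negligible.

If $\Phi^1\zeta$ were not a positive multiple of $\Phi^2\zeta$, we could arrange that $Q'U_1Q$ is smoothing. Then $Q'U_2Q$ would be negligible and elliptic at $\zeta$, contrary to Lemma \ref{fio}. So $\Phi^1=r\,\Phi^2$ on $\mathcal U$ for a positive function $r$. Both maps preserve $\eta\cdot dx$, which forces $r=1$. This proves (i).

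Now $Q'(U_1-U_2)Q$ is a classical Fourier integral operator associated with a single graph. It is smoothing by Lemma \ref{fio}, which proves (ii).

If $g_1=g_2$, then \eqref{ric} shows that $A_1-A_2$ has order $-1$, with principal symbol $-(V_1-V_2)/\p_\tau p_2$ evaluated at $\tau=\lambda$. By Duhamel's formula and Egorov's theorem, $U_2^{-1}U_1-I$ is a pseudodifferential operator of order $-1$. Its principal symbol at $\zeta$ is
$$-i\int_{t_0}^{t_1}\frac{V_1-V_2}{\p_\tau p_2}(t,\Phi_t\zeta)\,dt .$$
This vanishes by (ii). Since $ds=dt/\p_\tau p_2$ defines an affine parameter, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Extend $P$ by $\Box$ to $[0,T]\times\R^3$, and let $\mathcal K$ be the support of the coefficients of $P-\Box$. Choose $0<t_0<t_1<T$ with $\mathcal K\subset(t_0+D,t_1-D)\times\Omega$. Take for $X$ a torus so large that all rays meeting $\mathcal K$ stay in one fundamental cube. We apply Theorem \ref{t1} with $P_1=P$ and $P_2=\Box$.

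A $g$-ray that meets $\mathcal K$ is a straight light ray until it first does so. This straight ray is outside $\overline\Omega$ at the times $t_0$ and $t_1$. Part (i) therefore gives \eqref{lens} for the $g$-rays that meet $\mathcal K$. For the other rays \eqref{lens} is trivial. So Lemma \ref{wkb} applies.

Let the ray issued from $(y,\theta)$ at time $t_0$ meet $\mathcal K$. Let $\psi$ be supported close to $y$ and equal to $1$ near $y$, and put $v_r=\psi\,e^{ir(x\cdot\theta-t_0)}$. As $r\to\infty$, the function $U_1(t)v_r$ has a geometric optics expansion with phase $\varphi$. Near the ray its amplitude is $a$, since the transport equations are local. By part (ii), $(U_1(t_1)-U_2(t_1))v_r=O(r^{-\infty})$. Hence $a=1$, to all orders, at the endpoint of the ray. For the other rays this is Lemma \ref{wkb}(d).

Thus $P$ is transparent, and Lemmas \ref{anomaly} and \ref{period} give $\mathcal I(P)=0$.
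\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $c=(\kappa/\rho)^{1/2}$, $\omega=(\kappa\rho)^{-1/4}$ and
$$g=\omega^2g_c,\qquad g_c=-c^2dt^2+dx^2 .$$
The operator in \eqref{ac} is $\omega^4c\,\Box_g$, so Theorem \ref{t3} applies with $V=0$.

The slices $t=\text{const}$ are flat and totally geodesic for $g_c$. By the Gauss--Codazzi equations, the only nonzero components of its curvature in the natural orthonormal frame are, up to symmetries, $R_{0i0j}=S_{ij}$. Here $S=c^{-1}\nabla_x^2c$. Therefore
$$|\mathrm{Riem}|^2=4|S|^2,\qquad|\mathrm{Ric}|^2=|S|^2+(\operatorname{tr}S)^2,\qquad R_{g_c}^2=4(\operatorname{tr}S)^2 .$$
It follows that
$$|W|^2=|\mathrm{Riem}|^2-2|\mathrm{Ric}|^2+\tfrac13R_{g_c}^2=2\big|S-\tfrac13(\operatorname{tr}S)I\big|^2 .$$
The density $|W|^2d\mathrm{vol}$ is conformally invariant in four dimensions. Thus $\mathcal I(\Box_g)=0$ becomes
$$\int\Big(\frac{\omega^4c\,R_g^2}{72}+\frac{\big|\nabla_x^2c-\frac13(\Delta_xc)I\big|^2}{60\,c}\Big)\,dt\,dx=0 ,$$
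and both terms must vanish identically.

The vanishing of the second term gives $\p_i\p_jc=\frac13\delta_{ij}\Delta_xc$. Taking the divergence shows that $\Delta_xc$ does not depend on $x$. Since $c=1$ for large $|x|$, we get $\nabla_x^2c=0$ and then $c\equiv1$. Now $g$ is conformal to the Minkowski metric, and $0=R_g=6\omega^{-3}\Box\omega$. Since $\omega=1$ for small $t$, uniqueness for the Cauchy problem gives $\omega\equiv1$. Hence $\kappa\equiv\rho\equiv1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first statement is Theorem \ref{t1}(iii). In the Minkowski case, each light ray that meets the support of $V_1-V_2$ is outside $\overline\Omega$ at times close to $0$ and to $T$. So $V_1-V_2$ integrates to zero over every light ray. Its Fourier transform then vanishes on the open cone $|\tau|<|\xi|$. Being entire, it vanishes identically.
\end{proof}

\begin{remark}
For a unit timelike vector field, let $W^e$ and $W^m$ be the electric and magnetic parts of $W$, so that $|W|^2=8(|W^e|^2-|W^m|^2)$. If $W^m=0$ for some such field, then Theorem \ref{t3} gives $W=0$ and $V=R_g/6$. Isotropy is used above only to ensure this.
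\end{remark}

\begin{remark}
By increasing $\sigma$, the source can be given any finite degree of smoothness. No real $C^\infty$ source can serve in the Minkowski case of Corollary \ref{c1}. Indeed, let $u$ be the corresponding smooth solution. If $u$ vanishes in $(D,T-D)\times\Omega$, the potential can be changed there freely. Otherwise, take a nonzero smooth $\psi\geq0$ with compact support in the part of this set where $u\neq0$. Then $(1+\psi)u$ has the same boundary data as $u$, and it solves the equation with the potential $V-P(\psi u)/((1+\psi)u)$. This potential differs from $V$, by uniqueness for \eqref{ibvp}.
\end{remark}

\end{document}
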